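\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\G}{\mathcal G}
\newcommand{\V}{\mathcal V}
\newcommand{\E}{\mathcal E}
\newcommand{\cc}{\mathfrak c}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\TT}{\mathbb T}
\newcommand{\one}{\mathbf 1}
\newcommand{\adj}{\operatorname{adj}}

\title{A zero--one law for update-stable events in uniform spanning forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Hutchcroft's conjecture \cite[Conjecture~7.4]{H18} that update-stable events of the free and wired spanning forests are trivial on every connected, locally finite, infinite network. Stability under the updates along one spanning tree already suffices. This strengthens the zero--one law of Li and Yu \cite{LY} for swap-invariant events. In the wired case we also prove a zero--one law for the oriented forest of an arbitrary transient Markov chain, with no reversibility assumption. Finally, we show that the conjecture does not extend to all absolutely continuous update rules, even if the deleted edge must be incident to the tail of the inserted one. Applications include the convergence of cycle-breaking dynamics and the constancy of the number of excessive ends for every transient chain.
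\end{abstract}

\section{Introduction}
Throughout, $\G=(\V,\E,\cc)$ is an infinite network that is connected and locally finite, with positive conductances $\cc$. We allow multiple edges and discard self-loops, which belong to no forest. Fix finite connected vertex sets $V_n\uparrow\V$. In the free case, let $G_n$ be the network induced on $V_n$. In the wired case, let $G_n$ be obtained by merging $\V\setminus V_n$ into one vertex $\partial$ and removing the resulting loops. Let $T_n$ be the weighted spanning tree of $G_n$, so that $\PP(T_n=t)$ is proportional to $\prod_{e\in t}\cc(e)$. Then $T_n$ converges in law to a random forest $F$, called the \textbf{free spanning forest} (FSF) or the \textbf{wired spanning forest} (WSF) respectively \cite{Pemantle,BLPS}.

Benjamini, Lyons, Peres, and Schramm \cite[Theorem~8.3]{BLPS} showed that both forests have trivial tail. Basic statistics such as the number of components are, however, sensitive to a single edge, and their constancy for the FSF long remained open \cite[Question~15.7]{BLPS}, \cite[Question~7.7]{LMS}. Li and Yu \cite{LY} recently settled these questions. They call an event swap-invariant if it never distinguishes two spanning forests that differ by a \emph{swap}, the exchange of one edge for another, and they prove that all such events are trivial.

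Hutchcroft had earlier conjectured a stronger zero--one law \cite[Conjecture~7.4]{H18}. It involves only the \emph{updates}, which he introduced for the WSF \cite{H16} and which Hutchcroft and Nachmias \cite{HN} extended to the FSF; see also Tim\'ar \cite{Timar}. An update inserts a prescribed edge and deletes one particular edge adjacent to it, and the event is only required to be preserved almost surely. Li and Yu point out that their hypothesis implies this one, and they leave the conjecture open.

In this work, we prove the conjecture for both forests, using only a subset of the updates. We then examine two ways of going beyond it. The wired law extends to events that depend on the orientation of the forest, and to nonreversible chains. On the other hand, the law does not extend to arbitrary absolutely continuous rules for choosing the deleted edge.

\medskip

To state the results, we recall the updates. An oriented edge $e$ has tail $e^-$ and head $e^+$. If $t$ is a spanning tree of a finite network and $x\neq y$, let $a_t(x,y)$ be the first edge of the path in $t$ from $x$ to $y$. The \textbf{update} of $t$ at $e$ is the spanning tree
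\[
U_et=\bigl(t\setminus\{a_t(e^-,e^+)\}\bigr)\cup\{e\},
\]
which equals $t$ when $e\in t$. The update $U_eF$ of the infinite forest is defined, jointly with $F$, by the limit
\begin{equation}\label{eq:limit}
(T_n,U_eT_n)\longrightarrow(F,U_eF)\qquad\text{in law}.
\end{equation}
This limit exists by \cite[Section~2]{HN} for the FSF and by \cite[Section~3]{H16} for the WSF of a transient network. On a recurrent network it exists because $F$ is connected. Sampling $U_eF$ given $F$ may require additional randomness.

\begin{definition}
An event $A\subseteq\{0,1\}^{\E}$ is \textbf{stable at} an oriented edge $e$ if $\one_A(U_eF)=\one_A(F)$ a.s. It is \textbf{update-stable} if it is stable at every oriented edge.
\end{definition}

\begin{theorem}\label{thm:main}
Let $\mu$ be the FSF or the WSF measure of $\G$, and let $H$ be a connected spanning subgraph of $\G$. If $A$ is stable at both orientations of every edge of $H$, then $\mu(A)\in\{0,1\}$. In particular, every update-stable event has probability zero or one.
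\end{theorem}

The case $H=\G$ is Hutchcroft's conjecture. It contains the theorem of Li and Yu, since $U_eF$ either equals $F$ or differs from it by a swap. Our proof does not use their theorem.

For the second result, consider a countable directed multigraph with arc weights $p(e)>0$ satisfying $\sum_{e^-=x}p(e)=1$ at every vertex $x$. Assume that every state of the corresponding Markov chain is transient. A \textbf{configuration} $\omega$ on a vertex set $S$ assigns to each $x\in S$ an arc $\omega(x)$ with tail $x$, called the \emph{arrow} of $x$. It is \textbf{acyclic} if its arrows contain no directed cycle. For finite $S$, put $p(\omega)=\prod_{x\in S}p(\omega(x))$. Given finite sets $V_n$ increasing to the state space, let $\vec T_n$ be an acyclic configuration on $V_n$ chosen with probability proportional to $p(\omega)$. Its limit in law $\vec F$ is the \textbf{oriented wired forest} of the chain; see Halberstam and Hutchcroft \cite[Section~3.2]{HH}, or Section~\ref{sec:oriented} below. For the random walk on a transient network, $\vec F$ is the WSF oriented towards infinity \cite{BLPS}.

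For an acyclic $\omega$ and an arc $e$, let $R_e\omega$ be obtained by replacing the arrow of $e^-$ by $e$ if this creates no cycle, and let $R_e\omega=\omega$ otherwise.

\begin{theorem}\label{thm:oriented}
Let $\vec F$ be the oriented wired forest of a transient Markov chain. If an event $A$ satisfies $\one_A(R_e\vec F)=\one_A(\vec F)$ a.s.\ for every arc $e$, then $\PP(\vec F\in A)\in\{0,1\}$. In particular, $\vec F$ has trivial tail.
\end{theorem}

On a network, $R_e$ coincides with the oriented update of \cite{H16} whenever $R_e$ changes the forest. Thus the conjecture also holds for the oriented WSF. This concerns strictly more events, because the orientation need not be a function of the unoriented forest (Remark~\ref{rem:orientation}). For the FSF we treat, as the conjecture does, only events of the unoriented forest.

The property of updates most often used is that the law of $U_eF$ is absolutely continuous with respect to $\mu$. One may ask whether this property alone yields a zero--one law. It does not: on a four-cycle with a ray attached, the rule that deletes the edge opposite to the inserted one preserves a nontrivial event. The natural question is therefore about rules that, like $U_e$, delete an edge at $e^-$. On a finite network, $U_e$ is the only such rule that preserves spanning trees. On infinite networks there can be others, and the answer is again negative.

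\begin{theorem}\label{thm:rules}
There is a network of bounded degree, with WSF measure $\mu$, and an event $A$ with $0<\mu(A)<1$, such that the following holds. For every oriented edge $e$ there is a measurable map $\widetilde U_e$ which a.s.\ fixes $F$ if $e\in F$, and otherwise inserts $e$ and deletes an edge of $F$ incident to $e^-$, such that the law of $\widetilde U_eF$ is absolutely continuous with respect to $\mu$ and $\one_A(\widetilde U_eF)=\one_A(F)$ a.s.
\end{theorem}

\paragraph{Sketch of proof strategy.}
In $G_n$, a swap can be carried out by updates that move the missing edge around a cycle. The length of this cycle may diverge with $n$, so this observation does not pass to the limit. We instead use updates to insert a fixed finite tree $\Gamma$, starting from a chosen root. If two spanning trees differ by a swap among the vertices of $\Gamma$, then they become equal when $\Gamma$ is inserted from two suitably chosen, different roots. The number of updates does not depend on $n$. Hence a stable event is asymptotically unaffected by resampling $T_n$ in a finite window, and Rayleigh monotonicity makes it independent of every cylinder event. For nonreversible chains, we replace Rayleigh monotonicity by a comparison of Green functions. Freezing the arrows outside a window cannot raise the Green function on average, and cannot lower it below that of the chain killed on leaving the window.

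\section{Proof of the main theorem}\label{sec:main}
We first express swaps through a bounded number of updates. We then deduce a resampling inequality that is uniform along the exhaustion, and combine it with a comparison of boundary conditions. Write $\cc(x)$ for the total conductance of the edges of $\G$ at $x$.

\begin{lemma}\label{lem:density}
If $e$ has both endpoints in $V_n$, then for every spanning tree $t$ of $G_n$,
\[
\PP(U_eT_n=t)\leq\frac{\cc(e^-)}{\cc(e)}\,\PP(T_n=t).
\]
\end{lemma}

\begin{proof}
If $U_es=t$, then $e\in t$ and $s=(t\setminus\{e\})\cup\{d\}$ for an edge $d$ at $e^-$, possibly $d=e$. Such a tree has probability $\PP(T_n=t)\cc(d)/\cc(e)$. Sum over $d$.
\end{proof}

This is the finite form of the update tolerance of \cite{H16,HN}.

Let $\Gamma$ be a finite subtree of $\G$ with $V(\Gamma)\subseteq V_n$, and let $r\in V(\Gamma)$. Orient the edges of $\Gamma$ towards $r$, and list them so that the distance in $\Gamma$ from their tails to $r$ is nondecreasing. Let $\Phi_r$ be the map on spanning trees of $G_n$ that performs the updates at these edges in this order. Updating outwards from a root also appears in \cite[Section~4]{H16} and \cite[Corollary~3.6]{CLY}. The point of the next lemma is to compare two different roots.

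\begin{lemma}\label{lem:swap}
For every spanning tree $t$ of $G_n$ and every $r\in V(\Gamma)$,
\begin{equation}\label{eq:Phi}
\Phi_rt=E(\Gamma)\cup\{a_t(z,r):z\in V(G_n)\setminus V(\Gamma)\}.
\end{equation}
If spanning trees $t,t'$ differ by a swap of two edges whose endpoints all lie in $V(\Gamma)$, then there are $x,y\in V(\Gamma)$ with $\Phi_xt=\Phi_yt'$.
\end{lemma}

\begin{proof}
Orient every spanning tree towards $r$, so that each $z\neq r$ has one outgoing edge. We show by induction that each update in $\Phi_r$ replaces the outgoing edge of its tail by the inserted edge, and changes no other outgoing edge.

Let $s$ be the current tree, and let the next edge go from $z$ to its parent $z'$ in $\Gamma$. The edges of the $\Gamma$-path from $z'$ to $r$ have already been treated. This path therefore lies in $s$, and it avoids $z$. Consequently $a_s(z,z')=a_s(z,r)$, so the update replaces the outgoing edge of $z$. After the replacement, the outgoing edges still lead from every vertex to $r$, so they form the orientation of the new tree. This proves \eqref{eq:Phi}.

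Now write $t=W\cup\{f\}$ and $t'=W\cup\{e\}$, where $W=t\cap t'$. The forest $W$ has two components, and each of $e,f$ joins them. Let $x$ be an endpoint of $e$, and let $y$ be the endpoint of $f$ in the component not containing $x$. We claim that
\[
a_t(z,x)=a_{t'}(z,y)\qquad\text{for all }z\notin\{x,y\}.
\]
Suppose that $z$ is in the component of $x$. The $t$-path from $z$ to $x$ lies in $W$. The $t'$-path from $z$ to $y$ must cross $e$, so it begins with the same path from $z$ to $x$. The case where $z$ is in the component of $y$ is symmetric. The claim and \eqref{eq:Phi} give $\Phi_xt=\Phi_yt'$.
\end{proof}

Write $\vec\Gamma$ for the set of edges of $\Gamma$, taken with both orientations.

\begin{lemma}\label{lem:resample}
Let $K$ be a set of edges whose endpoints all lie in $V(\Gamma)$. There is a constant $C=C(\G,\Gamma,K)$ such that, for every $n$ with $V(\Gamma)\subseteq V_n$ and every real function $\varphi$,
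\[
\EE\bigl|\varphi(T_n)-\EE[\varphi(T_n)\mid T_n\setminus K]\bigr|
\leq C\sum_{e\in\vec\Gamma}\EE\bigl|\varphi(T_n)-\varphi(U_eT_n)\bigr|.
\]
\end{lemma}

\begin{proof}
Denote the sum on the right by $\delta$. Put $\ell=|E(\Gamma)|$, and let $M\geq1$ bound $\cc(e^-)/\cc(e)$ over $e\in\vec\Gamma$. By Lemma~\ref{lem:density}, the tree obtained from $T_n$ by the first $j$ updates of $\Phi_r$ has density at most $M^j$ with respect to the law of $T_n$. The triangle inequality gives $\EE|\varphi(T_n)-\varphi(\Phi_rT_n)|\leq M^\ell\delta$. Hence
\[
\psi(t):=\sum_{r\in V(\Gamma)}|\varphi(t)-\varphi(\Phi_rt)|
\qquad\text{satisfies}\qquad
\EE\psi(T_n)\leq(\ell+1)M^\ell\delta.
\]
By Lemma~\ref{lem:swap}, $|\varphi(t)-\varphi(t')|\leq\psi(t)+\psi(t')$ whenever $t,t'$ differ by a swap within $K$.

Let $\mathcal C$ be the set of spanning trees with a given restriction to the complement of $K$. If $t,t'\in\mathcal C$ are distinct, remove an edge of $t\setminus t'$ from $t$ and reconnect the two pieces by an edge of $t'$. This is a swap within $K$, and it reduces $|t\setminus t'|$. Thus any two members of $\mathcal C$ are joined by such swaps, with no tree repeated, and
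\[
\max_{t,t'\in\mathcal C}|\varphi(t)-\varphi(t')|\leq2\sum_{s\in\mathcal C}\psi(s).
\]
Given $T_n\in\mathcal C$, each member of $\mathcal C$ has probability at least
\[
\rho=\prod_{e\in K}\frac{\min\{1,\cc(e)\}}{1+\cc(e)}.
\]
The maximum above is therefore at most $2\rho^{-1}\EE[\psi(T_n)\mid T_n\in\mathcal C]$. Averaging over $\mathcal C$ proves the lemma with $C=2\rho^{-1}(\ell+1)M^\ell$.
\end{proof}

Let $E_m\subseteq\E$ be the edge set of $G_m$. The following comparison is standard. Its use below follows the monotonicity proof of tail triviality; see \cite[Chapter~10]{LP}.

\begin{lemma}\label{lem:monotone}
Let $\varnothing\neq S\subseteq E_m$, and suppose that $V_n$ contains all endpoints of the edges of $E_m$. In the free case,
\[
\PP(S\subseteq T_n\mid T_n\setminus E_m)\leq\PP(S\subseteq T_m)\qquad\text{a.s.}
\]
In the wired case, the reverse inequality holds.
\end{lemma}

\begin{proof}
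Write $S=\{s_1,\ldots,s_k\}$. By Kirchhoff's formula, the weighted spanning tree of a finite network contains $S$ with probability $\prod_i\cc(s_i)R_i$, where $R_i$ is the effective resistance between the endpoints of $s_i$ after $s_1,\ldots,s_{i-1}$ have been contracted. By Rayleigh monotonicity, identifying vertices cannot increase this probability.

Given $T_n\setminus E_m$, the set $T_n\cap E_m$ is the weighted spanning tree of a connected network $N$ with edge set $E_m$. It is obtained from $G_n$ by contracting the present edges and deleting the absent edges outside $E_m$. In the free case, $N$ arises from $G_m$ by identifying vertices. In the wired case, no contracted edge touches $V_m$, so $G_m$ arises from $N$ by identifying all vertices outside $V_m$.
\end{proof}

We now pass to the infinite network.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider first the free case. Fix a finite nonempty $S\subseteq\E$, and let $B$ be the event that all edges of $S$ are present. Take $m$ with $S\subseteq E_m$. Since $H$ is connected and spanning, it has a finite subtree $\Gamma$ containing all endpoints of the edges of $E_m$. Let $C$ be the constant of Lemma~\ref{lem:resample} for $K=E_m$.

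Let $\varphi$ be the indicator of a cylinder event, and put $\bar\varphi=\EE[\varphi(T_n)\mid T_n\setminus E_m]$. For large $n$, Lemma~\ref{lem:monotone} gives $\EE[\bar\varphi\,\one_B(T_n)]\leq\PP(T_m\in B)\,\EE\varphi(T_n)$. We use Lemma~\ref{lem:resample} to replace $\bar\varphi$ by $\varphi(T_n)$, and let $n\to\infty$. By \eqref{eq:limit},
\begin{equation}\label{eq:key}
\EE[\varphi(F)\one_B(F)]\leq\PP(T_m\in B)\,\EE\varphi(F)
+C\sum_{e\in\vec\Gamma}\PP\bigl(\varphi(F)\neq\varphi(U_eF)\bigr).
\end{equation}
The constant $C$ does not depend on $\varphi$. Every event can be approximated by cylinder events with respect to the finite measure obtained by adding the laws of $F$ and of $U_eF$, $e\in\vec\Gamma$. Hence \eqref{eq:key} holds for $\varphi=\one_A$, for which the last sum vanishes. Letting $m\to\infty$ yields
\[
\mu(A\cap B)\leq\mu(A)\mu(B).
\]
In the wired case, the same argument gives the reverse inequality. In either case the inequality also applies to $A^c$, which forces $\mu(A\cap B)=\mu(A)\mu(B)$. The events $B$ form a $\pi$-system generating the product $\sigma$-field. Thus $A$ is independent of itself.
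\end{proof}

\section{Proof of the oriented zero--one law}\label{sec:oriented}
We work in the setting of Theorem~\ref{thm:oriented}. We first express cylinder probabilities through the Green function, and show that they are nearly unaffected by conditioning on distant arrows. We then compare resampling with changes of a single arrow.

Let $q$ be any nonnegative arc weights that sum to one at each vertex of $V_n$. Let $Q$ be the matrix $Q(x,z)=\sum_{e:x\to z}q(e)$, indexed by $V_n$. Let $Z(q)$ be the sum of $q(\omega)$ over the acyclic configurations on $V_n$. The next lemma is a form of the directed matrix-tree theorem, whose short proof we include.

\begin{lemma}\label{lem:det}
We have $Z(q)=\det(I-Q)$. If $Z(q)>0$, then $g^q:=(I-Q)^{-1}=\sum_{k\geq0}Q^k$. Extend $g^q$ by zero outside $V_n\times V_n$. An acyclic configuration sampled proportionally to $q$ agrees with a given configuration $\omega$ on $S\subseteq V_n$ with probability
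\begin{equation}\label{eq:det}
q(\omega)\det\bigl[g^q(x,z)-g^q(\omega(x)^+,z)\bigr]_{x,z\in S}.
\end{equation}
\end{lemma}

\begin{proof}
Row $x$ of $I-Q$ is $\sum_{e^-=x}q(e)(\one_x-\one_{e^+})$, where $\one_y=0$ for $y\notin V_n$. By multilinearity, $\det(I-Q)=\sum_\alpha q(\alpha)\det(I-Q_\alpha)$. Here $\alpha$ runs over all configurations on $V_n$, and $Q_\alpha$ is the matrix of the deterministic chain that follows $\alpha$. If $\alpha$ is acyclic, then $Q_\alpha$ is nilpotent and the determinant is one. Otherwise, the rows along a cycle sum to zero. This proves the first assertion.

The spectral radius of $Q$ is at most one and, by the Perron--Frobenius theorem, is an eigenvalue. It is therefore less than one when $Z(q)>0$, which gives the series for $g^q$.

Finally, let $q'$ be obtained from $q$ by placing unit mass on $\omega(x)$ at each $x\in S$, and let $Q'$ be its matrix. The required probability is $q(\omega)Z(q')/Z(q)=q(\omega)\det((I-Q')g^q)$. The rows of $(I-Q')g^q$ outside $S$ are those of the identity, and its $S\times S$ block is the matrix in \eqref{eq:det}.
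\end{proof}

Let $g(y,z)$ be the expected number of visits to $z$ by the chain started at $y$, and define $g_n$ likewise for the chain killed outside $V_n$. By transience, $g_n\uparrow g<\infty$. In particular $Z(p)>0$ and $g^p=g_n$. For $q=p$, the probabilities \eqref{eq:det} thus converge as $n\to\infty$. Since $g_n(y,z)\leq g(z,z)$, they are bounded by $p(\omega)$ times a constant depending only on $S$. So the restrictions of $\vec T_n$ to each finite set converge in total variation, and their limits define the acyclic configuration $\vec F$.

For $m\leq n$, let $\mathcal O_{m,n}$ be the $\sigma$-field generated by the arrows of $\vec T_n$ on $V_n\setminus V_m$.

\begin{lemma}\label{lem:frozen}
Let $B$ be the event that the arrows on a finite set $S$ form a given configuration $\omega$. Then, as $m\to\infty$,
\[
\varepsilon_m:=\sup_{n\geq m}\EE\bigl|\PP(\vec T_n\in B\mid\mathcal O_{m,n})-\PP(\vec F\in B)\bigr|\longrightarrow0.
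\]
\end{lemma}

\begin{proof}
Assume that $S\subseteq V_m$. For a configuration $\eta$ on $V_n\setminus V_m$, let $p^\eta$ agree with $p$ on $V_m$ and place unit mass on $\eta(x)$ at every other $x\in V_n$. Write $P$ and $P^\eta$ for the matrices of $p$ and $p^\eta$. The restriction of $\vec T_n$ to $V_n\setminus V_m$ equals $\eta$ with probability $p(\eta)Z(p^\eta)/Z(p)$. Given this restriction, $\vec T_n$ is sampled proportionally to $p^\eta$. Denote the corresponding Green function by $g^\eta$, and regard it as a random variable. We claim that, entrywise,
\begin{equation}\label{eq:sandwich}
g^\eta\geq g_m\qquad\text{and}\qquad\EE g^\eta\leq g.
\end{equation}

The first inequality holds because paths within $V_m$ have the same weight under $p^\eta$ as under $p$. For the second, each entry of the adjugate of a matrix is an affine function of each row. Therefore
\[
\adj(I-P)=\sum_\eta p(\eta)\adj(I-P^\eta),
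\]
where the sum runs over all $\eta$, including those with $Z(p^\eta)=0$. Every term is entrywise nonnegative, because $\det(I-sP^\eta)>0$ for $0\leq s<1$ and
\[
\adj(I-P^\eta)=\lim_{s\uparrow1}\,\det(I-sP^\eta)\sum_{k\geq0}(sP^\eta)^k.
\]
It follows that
\[
\EE g^\eta=\frac1{Z(p)}\sum_{\eta:\,Z(p^\eta)>0}p(\eta)\adj(I-P^\eta)
\leq\frac{\adj(I-P)}{Z(p)}=g_n\leq g.
\]

By \eqref{eq:sandwich}, $\EE|g^\eta(y,z)-g(y,z)|\leq2\bigl(g(y,z)-g_m(y,z)\bigr)$ for all $y,z$. This bound does not depend on $n$ and tends to zero with $m$. By \eqref{eq:det}, the two probabilities in the lemma are the values at $g^\eta$ and at $g$ of one polynomial in finitely many entries. Their difference thus tends to zero in probability, uniformly in $n$. It is bounded by one, so the lemma follows.
\end{proof}

Let $\vec T_n'$ be obtained from $\vec T_n$ by resampling the arrows on $V_m$. That is, the two configurations agree outside $V_m$, and are independent and identically distributed given $\mathcal O_{m,n}$. The next lemma quantifies the known fact that arborescences with a common root are connected by changes of one arc; see, for example, \cite{Ito}.

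\begin{lemma}\label{lem:flips}
For every configuration $\beta$ on $V_m$ and every function $\varphi$,
\[
\PP\bigl(\vec T_n'|_{V_m}=\beta,\ \varphi(\vec T_n)\neq\varphi(\vec T_n')\bigr)
\leq\frac{2^{|V_m|}}{p(\beta)}\sum_{x\in V_m}\PP\bigl(\varphi(\vec T_n)\neq\varphi(R_{\beta(x)}\vec T_n)\bigr).
\]
\end{lemma}

\begin{proof}
For a configuration $t$ on $V_n$ and $J\subseteq V_m$, let $t^J$ agree with $\beta$ on $J$ and with $t$ elsewhere. Suppose that $t$ and $t'=t^{V_m}$ are acyclic. List $V_m$ in nondecreasing order of the number of steps needed to leave $V_n$ along $t'$.

If $J$ is an initial segment of this list, then $t^J$ is acyclic. Indeed, from a vertex of $J$ its arrows follow $t'$ until they leave $V_n$. From any other vertex, they follow $t$ until they reach $J$ or leave $V_n$. Hence, if $\varphi(t)\neq\varphi(t')$, there are $J\subseteq V_m$ and $x\in V_m$ such that $t^J$ is acyclic and $\varphi(t^J)\neq\varphi(R_{\beta(x)}t^J)$.

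For fixed $J$ and acyclic $s$, summing over the original arrows on $J$ gives $\PP((\vec T_n)^J=s)\leq\PP(\vec T_n=s)/p(\beta)$. A union bound over $J$ and $x$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oriented}]
Let $\varphi$ be the indicator of an event depending on finitely many arrows. For every arc $e$,
\begin{equation}\label{eq:limsup}
\limsup_{n\to\infty}\PP\bigl(\varphi(\vec T_n)\neq\varphi(R_e\vec T_n)\bigr)
\leq\PP\bigl(\varphi(\vec F)\neq\varphi(R_e\vec F)\bigr).
\end{equation}
To see this, let $D_k$ be the event that replacing the arrow of $e^-$ by $e$ changes $\varphi$ and creates no cycle contained in $V_k$. It depends on finitely many arrows, so the left side is at most $\PP(\vec F\in D_k)$. As $k\to\infty$, these probabilities decrease to the right side.

Let $B$ be as in Lemma~\ref{lem:frozen}, and take $m$ with $S\subseteq V_m$. By conditional independence, $\EE[\varphi(\vec T_n')\one_B(\vec T_n)]=\EE[\varphi(\vec T_n')\PP(\vec T_n\in B\mid\mathcal O_{m,n})]$. Thus
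\[
\bigl|\EE[\varphi(\vec T_n)\one_B(\vec T_n)]-\PP(\vec F\in B)\,\EE\varphi(\vec T_n)\bigr|
\leq\varepsilon_m+\PP\bigl(\varphi(\vec T_n)\neq\varphi(\vec T_n')\bigr).
\]
Choose a finite set of configurations $\beta$ on $V_m$ that contains $\vec F|_{V_m}$ with probability at least $1-1/m$. Apply Lemma~\ref{lem:flips} to each of them, and let $n\to\infty$ using \eqref{eq:limsup}. We obtain a finite set of arcs $I_m$ and a constant $C_m$, both independent of $\varphi$, such that
\[
\bigl|\operatorname{Cov}\bigl(\varphi(\vec F),\one_B(\vec F)\bigr)\bigr|
\leq\varepsilon_m+\frac1m+C_m\sum_{e\in I_m}\PP\bigl(\varphi(\vec F)\neq\varphi(R_e\vec F)\bigr).
\]
As with \eqref{eq:key}, approximation extends this inequality to $\varphi=\one_A$. The sum then vanishes. Letting $m\to\infty$ shows that $A$ is independent of every such $B$, and hence of itself. A tail event is unaffected by each $R_e$, which gives the last assertion.
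\end{proof}

\begin{remark}\label{rem:measurable}
Both proofs use the measurability of $A$ only to approximate it by cylinder events under a finite Borel measure. They therefore apply to universally measurable events, and in particular to analytic ones.
\end{remark}

\section{A counterexample for other update rules}\label{sec:rules}
We call a spanning forest \textbf{essential} if it has no finite component. We first construct a weighted tree on which every finite modification of the WSF that keeps it essential is absolutely continuous. We then use this freedom to choose the deleted edges. That the WSF of a tree can tolerate the change of a single edge was discovered by Heicklen and Lyons \cite{HL}, and Cao, Li, and Yu \cite{CLY} use a related $L^2$-bounded martingale to compare the FSF with the WSF. For the relation between the WSF of a tree and percolation, see also \cite[Section~11]{BLPS}.

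Let $\TT$ be the tree with root $o$ in which every vertex has three \emph{special} children and three \emph{ordinary} children. For $v\neq o$, write $|v|$ for its depth, $\bar v$ for its parent, and $e_v$ for the edge joining them. The edge $e_v$ is special if $v$ is. Set
\[
q_v=\begin{cases}10^{-|v|}&\text{if $v$ is special},\\[2pt] \frac13-10^{-|v|}&\text{if $v$ is ordinary},\end{cases}
\qquad p_v=1-q_v.
\]
The numbers $q_v$ sum to one over the children of any vertex. Define
\[
\kappa(o)=1,\qquad\kappa(v)=\frac{q_v}{p_v}\,\kappa(\bar v),\qquad\cc(e_v)=\kappa(\bar v).
\]
Then $\kappa(v)\leq\kappa(\bar v)/2$ for all $v\neq o$, and $\kappa(v)\leq\kappa(\bar v)/9$ for special $v$. Moreover,
\begin{equation}\label{eq:series}
\frac{\cc(e_v)}{\cc(e_v)+\kappa(v)}=p_v,\qquad\sum_{w:\,\bar w=v}p_w\kappa(w)=\kappa(v).
\end{equation}

Let $\mu$ be the WSF measure of $(\TT,\cc)$. Let $\pi$ be the independent percolation in which $e_v$ is present with probability $p_v$. Write $\TT_n$ for the tree up to depth $n$, and $\mu_n,\pi_n$ for the marginals on its edges. Given a set of present edges, call $u$ a \emph{top} if $u=o$ or $e_u$ is absent. For $n\geq|v|$, let $W_n(v)$ be the sum of $\kappa(w)$ over the vertices $w$ of depth $n$ that are reached from $v$ by a descending path of present edges, possibly of length zero.

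\begin{lemma}\label{lem:marginal}
For $v\neq o$, the effective conductance from $v$ to infinity in its subtree is $\kappa(v)$, and $\mu(e_v\notin F)\leq q_v$. For $n\geq1$ and every set $f$ of edges of $\TT_n$,
\begin{equation}\label{eq:marginal}
\mu_n(f)=\pi_n(f)\prod_{u\in\TT_n\text{ a top of }f}\frac{W_n(u)}{\kappa(u)}.
\end{equation}
\end{lemma}

\begin{proof}
Define $h(o)=1$ and $h(v)=p_vh(\bar v)$. Then $\cc(e_v)(h(\bar v)-h(v))=q_v\kappa(\bar v)h(\bar v)=\kappa(v)h(v)$, so $h$ is harmonic off $o$. Since $h$ is bounded and nonconstant, the random walk $(X_j)$ is transient. It therefore converges to a ray of $\TT$.

By reversibility, the expected number of crossings of an edge $e$ is at most a constant times $\cc(e)$. For a fixed $w$, the $3^k$ vertices $v$ reached from $w$ by $k$ descending special edges satisfy $\sum_v\cc(e_v)\leq3^k9^{1-k}\kappa(w)$, which tends to zero. So the limiting ray a.s.\ contains infinitely many ordinary vertices. These have $p_v\leq4/5$, and hence $h(X_j)\to0$. By optional stopping, $h(v)$ is the probability of hitting $o$ from $v$. Thus $p_v$ is the probability of hitting $\bar v$ from $v$.

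This last probability also equals $\cc(e_v)/(\cc(e_v)+C_v)$, where $C_v$ is the effective conductance in the statement. By \eqref{eq:series}, $C_v=\kappa(v)$. Kirchhoff's formula and Rayleigh monotonicity, with $\bar v$ wired to infinity, then give $\mu(e_v\in F)\geq p_v$.

In a wired approximation, the part of the network below a vertex of depth $n$ can be replaced by one edge to $\partial$ of the same effective conductance. This does not change the law of the spanning tree on $\TT_n$. In the limit, $\mu_n$ is the marginal of the weighted spanning tree of $\TT_n$ with an edge of conductance $\kappa(w)$ added from each $w$ of depth $n$ to $\partial$. Each component of $f$ must use exactly one added edge. The trees restricting to $f$ therefore have total weight $\prod_{e\in f}\cc(e)\prod_uW_n(u)$, where $u$ runs over the tops.

To compute the partition function, eliminate the vertices from depth $n$ upwards. The series reduction at $v$ contributes a factor $\cc(e_v)+\kappa(v)$ and leaves an edge of conductance $p_v\kappa(v)$ from $\bar v$ to $\partial$. By \eqref{eq:series}, the resulting parallel edges combine to $\kappa(\bar v)$. The partition function is thus $\kappa(o)\prod_{0<|v|\leq n}(\cc(e_v)+\kappa(v))$. Dividing, and using $1/(\cc(e_v)+\kappa(v))=q_v/\kappa(v)$, gives \eqref{eq:marginal}.
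\end{proof}

\begin{lemma}\label{lem:martingale}
Under $\mu$, a.s.\ for every $v$, the sequence $W_n(v)$ has a finite limit $W(v)$, which is positive exactly when $F$ contains an infinite descending path from $v$.
\end{lemma}

\begin{proof}
We first prove the statement under $\pi$. By \eqref{eq:series}, $W_n(v)$ is then a martingale with mean $\kappa(v)$. Every descendant $w$ of $v$ of depth $n+1$ has $\kappa(w)\leq2^{|v|-n-1}\kappa(v)$. The conditional variance of $W_{n+1}(v)$ given the edges of $\TT_n$ is therefore at most $2^{|v|-n-1}\kappa(v)W_n(v)$. So the martingale converges a.s.\ and in $L^2$, and its limit has variance at most $\kappa(v)^2$. By the Cauchy--Schwarz inequality, $\pi(W(v)>0)\geq1/2$ for every $v$.

If $W_n(v)>0$, we can apply this bound to a descendant of depth $n$ joined to $v$. The conditional probability that $W(v)>0$, given the edges of $\TT_n$, is then at least $1/2$. By L\'evy's zero--one law, $W(v)>0$ a.s.\ on the event that there is an infinite descending path from $v$. Off this event, $W(v)=0$.

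The computation of \eqref{eq:marginal} applies to the subtree of any vertex, with that vertex counted as a top. In particular, the corresponding expression sums to one. Now condition $\mu$ on $u$ being a top, and sum \eqref{eq:marginal} over the subtrees hanging off the component of $u$. Up to depth $n$, this component has density $W_n(u)/\kappa(u)$ with respect to the descending percolation cluster of $u$. These densities converge in $L^2(\pi)$, so the law of the whole component is absolutely continuous with respect to that of the cluster. The statement therefore holds for all $v$ in this component. Every vertex lies in the component of some top, which completes the proof.
\end{proof}

\begin{lemma}\label{lem:tolerance}
If $\Delta$ is a finite set of edges and $\mu(N)=0$, then
\[
\mu\bigl(F\triangle\Delta\text{ is essential and belongs to }N\bigr)=0.
\]
\end{lemma}

\begin{proof}
Choose $k\geq1$ with $\Delta\subseteq E(\TT_k)$. For $n\geq k$, we use \eqref{eq:marginal} to compare the probabilities $\mu_n(F)$ and $\mu_n(F\triangle\Delta)$ of the two restrictions to $\TT_n$. The ratio of the percolation factors does not depend on $n$, and the factors from tops of depth greater than $k$ agree. In either forest, each of the remaining factors $W_n(u)$ is the sum of $W_n(v)$ over the vertices $v$ of depth $k$ in the component of $u$. These $W_n(v)$ are unaffected by $\Delta$. By Lemma~\ref{lem:martingale}, a.s.\ each such sum has a positive finite limit when the forest is essential. Hence almost every $F$ for which $F\triangle\Delta$ is essential belongs to one of the sets
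\[
Y_j=\{F:\mu_n(F)\leq j\,\mu_n(F\triangle\Delta)\text{ for all }n\geq k\},\qquad j\geq1.
\]
Summing over restrictions to $\TT_n$ gives $\mu(F\in Y_j,\ F\triangle\Delta\in B)\leq j\mu(B)$ for every cylinder event $B$. By the monotone class theorem, this holds for all events. Take $B=N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rules}]
Working outwards from $o$, choose a set $L$ of special edges containing exactly two edges at every vertex. Each vertex then has a special child edge outside $L$. Let
\[
A=\{F:\ L\subseteq F\text{ and }F\setminus L\text{ is essential}\}.
\]
This event occurs whenever all special edges are present. By Lemma~\ref{lem:marginal}, the expected number of absent special edges is at most $\sum_{n\geq1}3\cdot6^{n-1}10^{-n}=3/4$. Thus $\mu(A)\geq1/4$. By \eqref{eq:marginal}, each edge of $L$ is absent with positive probability, so $\mu(A)<1$.

Let $F$ be essential and let $e\notin F$. For an edge $d\in F$ at $e^-$, write $F_d=(F\setminus\{d\})\cup\{e\}$. We claim that $d$ can be chosen so that
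\begin{equation}\label{eq:choice}
F_d\text{ is essential}\qquad\text{and}\qquad\one_A(F_d)=\one_A(F).
\end{equation}
Observe first that $F_d$ is essential if $d$ is the first edge of an infinite simple path in $F$ from $e^-$. Indeed, only the component of $e^-$ in $F\setminus\{d\}$ can be finite, and $e$ joins it to a different component because $\TT$ has no cycles.

If $F\in A$, then $e\notin L$. Applying the observation to $F\setminus L$ gives an edge $d\notin L$ with $F_d\in A$, and \eqref{eq:choice} holds.

If $F\notin A$, the observation gives $d_0$ such that $F_{d_0}$ is essential. If $F_{d_0}\notin A$, take $d=d_0$. Otherwise, let $d\neq e$ be one of the two edges of $L$ at $e^-$. Since $L\subseteq F_{d_0}$, we have $d\in F$. The forest $F_d$ contains the essential forest $F_{d_0}\setminus L$, so it is essential. It misses an edge of $L$, so $F_d\notin A$. This proves the claim.

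Define $\widetilde U_eF=F_d$, where $d$ is the first edge satisfying \eqref{eq:choice} in a fixed ordering. Put $\widetilde U_eF=F$ if $e\in F$ or if $F$ is not essential. This map is measurable and preserves $\one_A$. Lemma~\ref{lem:tolerance}, applied to each of the finitely many sets $\Delta=\{e,d\}$, gives absolute continuity.
\end{proof}

\begin{remark}\label{rem:orientation}
On this network, the orientation of the WSF is not a function of $F$. By the reduction in Lemma~\ref{lem:marginal}, given the edges of $F$ in $\TT_n$, the arrow of $o$ points to a child $v$ with probability $\one_{\{e_v\in F\}}W_n(v)/W_n(o)$. Given all of $F$, this probability is therefore $\one_{\{e_v\in F\}}W(v)/W(o)$. By Lemma~\ref{lem:martingale}, it lies strictly between zero and one when $v$ is special and all special edges are present.
\end{remark}

\begin{remark}
No such counterexample exists, for either forest, when all degrees are at most three. Suppose that a.s., for every oriented $e\notin F$, some $d'\in F$ at $e^-$ satisfies $\one_A(F_{d'})=\one_A(F)$. By Lemma~\ref{lem:density} and \eqref{eq:limit}, the forest $U_eF=F_d$ a.s.\ has the same property. If $d\neq d'$, then $e,d,d'$ are all the edges at $e^-$. Reinserting $d$ into $F_d$ at $e^-$ leads to $F$ or to $F_{d'}$, so $\one_A(F_d)=\one_A(F)$. Hence $A$ is update-stable, and Theorem~\ref{thm:main} applies.
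\end{remark}

\section{Applications}\label{sec:applications}
Fix a vertex $x$ of $\G$. Independently of the forest, choose an oriented edge $\mathbf e$ with tail $x$, with probability proportional to its conductance. Then
\begin{equation}\label{eq:reversible}
(F,U_{\mathbf e}F)\quad\text{and}\quad(U_{\mathbf e}F,F)\quad\text{have the same law}.
\end{equation}
This is the detailed balance computation of \cite[Section~3]{H16}. If updating $t$ at $e$ deletes $d\neq e$ and produces $t'$, then updating $t'$ at $d$, oriented away from $x$, returns $t$. Also $\PP(T_n=t)\cc(e)=\PP(T_n=t')\cc(d)$. Now pass to the limit using \eqref{eq:limit}.

\paragraph{Monotone statistics.}
To prove that a statistic is deterministic, it is enough to check an inequality.

\begin{corollary}
Let $F$ be the FSF or the WSF, and let $X$ be a measurable statistic with values in $[-\infty,\infty]$. If $X(U_eF)\geq X(F)$ a.s.\ for every oriented edge $e$, then $X(F)$ is a.s.\ constant.
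\end{corollary}

\begin{proof}
By \eqref{eq:reversible}, the reverse inequality also holds a.s. So every event $\{X>a\}$ is update-stable, and Theorem~\ref{thm:main} applies.
\end{proof}

\paragraph{Cycle-breaking dynamics.}
Fix a probability measure $\lambda$ of full support on $\V$. Consider the Markov chain on forests which samples $x$ from $\lambda$, chooses $\mathbf e$ as above, and moves according to the conditional law of $U_{\mathbf e}F$ given $F$. It is a mixture of the single-vertex dynamics of \cite{H16,HN}, and $\mu$ is stationary for it by \eqref{eq:reversible}.

\begin{corollary}
Let $\mu$ be the FSF or the WSF measure. From any initial law that is absolutely continuous with respect to $\mu$, this chain converges to $\mu$ in total variation.
\end{corollary}

\begin{proof}
By \eqref{eq:reversible}, the transition operator $\mathcal P$ is a self-adjoint contraction of $L^2(\mu)$. Let $(F_0,F_1)$ be one step of the stationary chain. If $\mathcal Pf=f$, then $f(F_1)=f(F_0)$ a.s. Every oriented edge is chosen with positive probability, so the events $\{f>a\}$ are update-stable. By Theorem~\ref{thm:main}, $f$ is constant.

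If $\mathcal Pf=-f$, then $f(F_1)=-f(F_0)$ a.s. The chain stays put whenever $\mathbf e\in F_0$, which has positive conditional probability. Hence $f=0$.

The spectral theorem now gives $\mathcal P^kf\to\int f\,d\mu$ in $L^2(\mu)$ for every $f\in L^2(\mu)$. By approximation, the same holds in $L^1(\mu)$ for every integrable $f$. Apply this to the initial density.
\end{proof}

\paragraph{Forward and backward ends.}
Let $\vec F$ be the oriented wired forest of a transient Markov chain. A sequence $(x_i)_{i\geq0}$ is a \textbf{forward ray} if the arrow of each $x_i$ points to $x_{i+1}$. It is a \textbf{backward ray} if the arrow of each $x_{i+1}$ points to $x_i$. Two sequences are equivalent if they agree after finite initial segments are removed, and the classes of rays are the forward and backward \textbf{ends}. Since every vertex has one arrow, each infinite simple path in the forest is eventually forward or eventually backward. Each component has exactly one forward end. Thus the backward ends count the \emph{excessive ends} of \cite{LMS}, those beyond the first in each component. We do not distinguish between infinite cardinalities.

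\begin{corollary}\label{cor:ends}
Let $\mathcal R$ be a Borel set of vertex sequences that is closed under equivalence. The number of forward ends of $\vec F$ in $\mathcal R$ and the number of backward ends of $\vec F$ in $\mathcal R$ are both a.s.\ constant. In particular, the number of components and the number of excessive ends are a.s.\ constant.
\end{corollary}

\begin{proof}
A ray visits each vertex at most once, so changing one arrow changes neither count. The event that either count is at least $k$ asserts the existence of $k$ inequivalent rays of the given type in $\mathcal R$, so it is analytic. Apply Theorem~\ref{thm:oriented} and Remark~\ref{rem:measurable}.
\end{proof}

For networks, the last assertion is due to Benjamini, Lyons, Peres, and Schramm \cite[Theorem~9.4]{BLPS} for components and to Hutchcroft \cite[Theorem~2.2]{H18} for excessive ends. Corollary~\ref{cor:ends} needs no reversibility, and it counts the two kinds of ends separately within any prescribed class of rays.

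\end{document}
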